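\documentclass[10pt]{amsart}
\usepackage[letterpaper,textwidth=6.15in,textheight=8.65in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
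\newcommand{\BB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\Imz}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Stability conditions on twisted forms of categories]
{Stability conditions on twisted forms of categories: Correction of small errors and extension from the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\DD$ be an \'etale locally trivial family of noncommutative smooth projective varieties over a smooth complex projective base of any dimension. We prove that every rational, monodromy-invariant stability condition with a mass--Hom bound on the fibre extends to a stability condition on $\DD$, with full numerical support and a mass--Hom bound. Twisted derived categories are the case in which the fibre is a point. The main tool is a general correction theorem: if truncations and Hom-vanishing hold up to objects of small relative mass, then a genuine stability condition with the same central charge exists.
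\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For almost twenty years after Bridgeland defined stability conditions \cite{Bri}, the main way to produce them on a variety was to tilt the category of coherent sheaves. This works on surfaces \cite{BriK3,AB} and on threefolds satisfying a Bogomolov--Gieseker type inequality \cite{BMT}. In 2026, Chunyi Li \cite{Li} obtained stability conditions on all smooth complex projective varieties by a different route, starting from Yucheng Liu's theorem on products with a curve \cite{Liu}. Projective families and mass--Hom bounds were then treated in \cite{LLLMPSZ}, and full numerical support in \cite{Cheng}. Section~1.7 of \cite{LLLMPSZ} asks for stability conditions on other categories of geometric origin, and Zhirui Li \cite{ZLi} has constructed them on the twisted derived categories $\Db(S,\alpha)$.

The category $\Db(S,\alpha)$ is a locally trivial family of categories over $S$ whose fibre is the derived category of a point. From this point of view, the theorems of \cite{Li}, \cite{ZLi} and \cite{Liu} are instances of one question:
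\begin{quote}
Given a family of categories over a projective base, does a stability condition on the fibres extend to the total category?
\end{quote}
The first two treat a point as fibre and an arbitrary base. The third treats an arbitrary fibre, but only the constant family over a curve. We answer the question for locally trivial families, with arbitrary fibre, base and structure group.

We work over $\C$. A \emph{geometric category} is an admissible subcategory of the derived category of a smooth projective variety. Let $\CC$ be one which is \emph{connected}, meaning that $\mathrm{HH}^{<0}(\CC)=0$ and $\mathrm{HH}^0(\CC)=\C$. Let $S$ be a smooth connected projective variety. A \emph{form} of $\CC$ over $S$ is an $S$-linear admissible subcategory $\DD\subset\Db(X)$, with $X\to S$ smooth and projective, which is \'etale locally on $S$ equivalent to the constant family $\CC_S$.

A form determines a torsor under the group scheme $\Aut(\CC)$. Its monodromy is a finite subgroup of $\pi_0\Aut(\CC)$, since $S$ is normal. Let $\sG\subset\Aut(\CC)$ be the preimage of this subgroup. We call a stability condition $\sigma$ on $\CC$ \emph{monodromy-invariant} if $\sG$ fixes it. The identity component acts trivially by the argument of \cite[Theorem~3.5.1]{Pol}, so this is a condition on a finite group. Such a $\sigma$ induces a stability condition $\sigma_s$ on every closed fibre $\DD_s$.

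\begin{theorem}\label{thm:main}
Let $\DD$ be a form of $\CC$ over $S$. Let $\sigma$ be a monodromy-invariant numerical stability condition on $\CC$ with rational central charge and a mass--Hom bound. Then $\DD$ admits a stability condition $\tau$ with full numerical support and a mass--Hom bound which extends $\sigma$. That is, for every closed point $s\in S$, the pushforward $\DD_s\to\DD$ preserves central charges and sends $\sigma_s$-semistable objects to $\tau$-semistable objects of the same phase.
\end{theorem}

Rationality is no restriction for the existence of stability conditions on $\DD$, since an invariant stability condition can be deformed to a rational invariant one. The theorem applies to every \'etale locally trivial projective fibration $X\to S$, and to its $S$-linear admissible subcategories that are forms. If $Y$ is the fibre, the mass--Hom bound holds on the whole distinguished component of $\Db(Y)$ by \cite[Theorem~1.3]{LLLMPSZ}, so $\sigma$ may be far from the large volume limit of $Y$.

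The method of \cite{ZLi} compares the twisted category with the untwisted one through a single functor whose monad moves all phases by a small amount. A general form offers no evident functor of this kind. For example, let $\Gm$ act on $\CC$ and twist by an ample line bundle. No finite cover trivializes this torsor. A rational trivialization gives a functor which is not close to being exact along its divisor of zeros and poles. What saves the situation is that this divisor can be moved, and that at large volume a general divisor carries only a small fraction of the mass of a given object. The errors are then small in mass, but they are not small in phase, and the functor has to be chosen after the object. So there is no slicing to start from. Our second result, which does not refer to families, shows that none is needed.

\begin{theorem}[see Theorem~\ref{thm:correction}]\label{thm:intro-correction}
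Suppose that a geometric category carries a sequence of phase distributions for which truncations exist, and morphisms from higher to lower phases vanish, up to objects of relative mass tending to zero (Definitions~\ref{def:distribution} and~\ref{def:asymptotic}). Then all but finitely many of their central charges belong to genuine stability conditions, with full numerical support and a mass--Hom bound.
\end{theorem}

We now describe the proofs. Theorem~\ref{thm:intro-correction} is proved in Section~\ref{sec:correction} by induction on the mass. The errors made by an object of mass $2r$ have mass far below $r$, so they already have exact Harder--Narasimhan filtrations. This allows us to remove them (Proposition~\ref{prop:purify}). A loss in the phases remains, and Proposition~\ref{prop:doubling} removes it with the help of the central charge. No constant deteriorates from one step to the next.

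Section~\ref{sec:constant} treats constant families and proves the estimate for moving divisors (Proposition~\ref{prop:moving}). In Section~\ref{sec:forms} we measure phases in $\DD$ through a general rational trivialization on a finite cover of $S$, apply the correction theorem, and descend to $S$. The restriction to the fibres is identified in Section~\ref{sec:properties}.

Several ingredients come from earlier work. We use Liu's theorem \cite{Liu}, and the isogenies, the quotient $\EE^n\to\PP^n$ and the filtration of \cite{Li}. Lemma~\ref{lem:unique} adapts arguments of \cite{FLZ,LMPSZ,Li} to admissible subcategories; products with elliptic curves are also studied in \cite[Section~5]{Arr}. The coherence argument in Proposition~\ref{prop:transfer} is that of \cite[Proposition~3.5]{ZLi}. The calibration step follows \cite[Section~7]{Bri}, as does \cite[Theorem~4.1]{ZLi}. The use of a general trivialization is modelled on \cite[Theorem~3.5.1]{Pol}. Stability conditions are encoded by measures in \cite{HLR2}. Neglecting objects of small relative size is familiar from the rank metric \cite{ArP} and from rank functions on triangulated categories \cite{CL}.

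\begin{remark}
We do not settle the question above for families whose fibres vary in moduli or degenerate, nor for non-projective K\"ahler bases. We also work only over $\C$, whereas \cite{ZLi} allows any field when the fibre is a point.
\end{remark}

\medskip
\noindent\textbf{AI disclosure.} This paper, including its proofs, was written by an AI system. It has not been refereed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric categories and mass--Hom bounds}
All functors are derived and of Fourier--Mukai type. Base change of linear categories is that of \cite{Kuz}. Central charges factor through $\Knum$, and are called \emph{rational} if they take values in $\Q+i\Q$. We abbreviate Harder--Narasimhan to HN, and put $\Imz_\theta z=\Imz(e^{-i\pi\theta}z)$.

Let $\DD$ be a geometric category with a classical generator $G$, and put $h(E)=\dim\Hom^*(G,E)$. As $\DD$ is smooth, its identity functor lies in the thick subcategory generated by $\Hom^*(G,-)\otimes G$. Hence there are integers $d_1,\dots,d_l$ such that, for all $E\in\DD$,
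\begin{equation}\label{eq:generation}
E\text{ is a summand of an iterated extension of the objects }\Hom^*(G,E)\otimes G[d_i].
\end{equation}
Every functor $\Phi$ between geometric categories has both adjoints, so $h(\Phi E)\le c\,h(E)$ for some constant $c$. Likewise the norm of the class of $E$ in $\Knum(\DD)$ is at most $c\,h(E)$.

A stability condition $\sigma$ with mass function $m_\sigma$ has a \emph{mass--Hom bound} \cite{HLR} if $\dim\Hom(T,E)\le c_Tm_\sigma(E)$ for all $T$ and $E$. By Serre duality, $\Hom^*(G,E)$ occupies a bounded number of degrees when $E$ is semistable. So the bound is equivalent to $h\le c\,m_\sigma$, and it implies full numerical support. By \eqref{eq:generation} it also implies $h\asymp m_\sigma$, where $\asymp$ means that each side is at most a constant multiple of the other.

\subsection{Phase distributions}
\begin{definition}\label{def:distribution}
A \emph{phase distribution} on $\DD$ assigns to each isomorphism class $E$ a finitely supported positive measure $\mu_E$ on $\R$, with total mass $m(E)$, such that:
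\begin{enumerate}[label=(\alph*),nosep]
\item $\mu_{E\oplus F}=\mu_E+\mu_F$, and $\mu_{E[1]}$ is the translate of $\mu_E$ by $1$;
\item for each $\theta$, the function $\rho_\theta(E)=\int_\theta^{\theta+1}\sin\pi(\phi-\theta)\,d\mu_E(\phi)$ is \emph{subadditive}: $\rho_\theta(E)\le\rho_\theta(A)+\rho_\theta(B)$ for every triangle $A\to E\to B$;
\item $Z(E)=\int e^{i\pi\phi}d\mu_E(\phi)$ defines a homomorphism $\Knum(\DD)\to\C$;
\item $h\le c\,m$ for some constant $c$.
\end{enumerate}
\end{definition}

A stability condition with a mass--Hom bound gives an example. One places the mass $|Z(F)|$ at the phase of each HN factor $F$, and (b) follows from the long exact sequence for the heart $\cP((\theta,\theta+1])$. By (d), the masses of nonzero objects are bounded away from zero, and objects of bounded mass have finitely many numerical classes.

Let $w(x)$ be $0$ for $x\le0$, $\sin^2(\pi x/2)$ for $0\le x\le1$, and $1$ for $x\ge1$. The \emph{tails} of $E$ are
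\[
m^+_\theta(E)=\int w(\phi-\theta)\,d\mu_E=\frac\pi2\int_\theta^\infty\rho_\psi(E)\,d\psi,\qquad
m^-_\theta(E)=\int w(\theta-\phi)\,d\mu_E=\frac\pi2\int_{-\infty}^{\theta-1}\rho_\psi(E)\,d\psi .
\]
They are subadditive, and so is $m=m^+_\theta+m^-_{\theta+1}$. Since $w(x+\frac12)+w(-x)\ge\frac14$, every triangle $A\to E\to B$ satisfies
\begin{equation}\label{eq:sub-bound}
m(A)\le4\bigl(m^+_{\theta-1/2}(A)+m^-_\theta(A)\bigr)\le4\bigl(m(E)+m^+_{\theta+1/2}(B)+m^-_\theta(A)\bigr).
\end{equation}

Now let $(\mu^a)$ be a sequence of phase distributions, indexed by all large integers $a$. The constant in (d) may depend on $a$. A \emph{scale} is a sequence $(a_j,r_j)$ with $a_j\to\infty$ and $r_j>0$. We fix a nonprincipal ultrafilter on the indices $j$, to which limits, the symbols $O$ and $o$, and the words ``almost all $j$'' refer. Given a scale, we consider sequences of objects $E=(E_j)$, measure $E_j$ with $\mu^{a_j}$, and usually omit $j$. Triangles and vanishing statements for sequences are meant for almost all $j$.

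A sequence is \emph{bounded} if $m(E)=O(r)$, and \emph{negligible} if $m(E)=o(r)$. For a bounded sequence we write
\[
E\succeq\theta\quad\text{if }m^-_\theta(E)=o(r),\qquad E\preceq\theta\quad\text{if }m^+_\theta(E)=o(r).
\]
Both conditions are closed under extensions, under summands and under limits in $\theta$. They are unaffected by morphisms with negligible cone. We often use the following principle: if a property holds for almost all $j$ along every choice of a sequence, then for almost all $j$ it holds for all choices at once. Indeed, otherwise one chooses a counterexample for each $j$.

Throughout the paper, $\kappa=10^{-3}$.

\begin{definition}\label{def:asymptotic}
The sequence $(\mu^a)$ is an \emph{asymptotic stability condition} if the following hold.
\begin{enumerate}[nosep]
\item[(T)] For every scale, bounded sequence $E$ and $\theta\in\R$, there is a triangle $A\to E\to B$ of bounded sequences with $A\succeq\theta$ and $B\preceq\theta$.
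\item[(F)] There are $C\ge1$ and $\eps_a\to0$ such that, for all $a$ and $\theta$, every morphism $A\to B$ factors through an object $J$ with
\[
m(J)\le C\bigl(m^-_{\theta+\kappa}(A)+m^+_\theta(B)\bigr)+\eps_a\bigl(m(A)+m(B)\bigr).
\]
\end{enumerate}
A functor $\Phi$ between categories with sequences of phase distributions is \emph{asymptotically right exact} if $m(\Phi E)\le c\,m(E)$ with $c$ independent of $a$, and $\Phi$ preserves the relations $\succeq\theta$. It is \emph{asymptotically left exact} if the same holds with $\preceq\theta$, and \emph{asymptotically exact} if it is both.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item If $A'\to A\to N$ is a triangle and the restriction of $f:A\to B$ to $A'$ factors through $J$, then $f$ factors through an object of mass at most $m(J)+m(N)$. The dual statement also holds.
\item Suppose that $\Phi$ is asymptotically exact, that $m(\Phi E)\asymp m(E)$ uniformly in $a$, and that its source satisfies \textup{(T)}. Then $\Phi$ reflects $\succeq\theta$ and $\preceq\theta$.
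\item Let $\gamma_a\to0$. Suppose that for all $a$ and $t\in\R$ there is a $t$-structure whose truncations $E^+\to E\to E^-$ have $\mu_{E^+}$ supported in $[t-\gamma_a,\infty)$ and $\mu_{E^-}$ in $(-\infty,t]$. Then \textup{(T)} and \textup{(F)} hold for large $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the homotopy pushout of $A\leftarrow A'\to J$.

(2) Suppose $\Phi E\succeq\theta$. Take a triangle $A\to E\to B$ as in (T) at $\theta-\gamma$, with $0<\gamma<1$. Then $\Phi B\preceq\theta-\gamma$. Also $\Phi B\succeq\theta$, since it is an extension of $\Phi A[1]$ by $\Phi E$. So $B$ is negligible and $E\succeq\theta-\gamma$. Let $\gamma\to0$. The other case is dual.

(3) Take $t=\theta+\kappa/2$ and $\gamma_a\le\kappa/4$. Subadditivity gives
\[
w(\kappa/4)\,m(E^-)\le m^-_{\theta+\kappa}(E^-)\le m^-_{\theta+\kappa}(E),\qquad
w(\kappa/4)\,m(E^+)\le m^+_\theta(E^+)\le m^+_\theta(E).
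\]
This proves (T). For $f:A\to B$, the restriction to $A^+$ factors through $B^+$, so (F) follows from (1).
\end{proof}

\subsection{Families of objects}
A \emph{parameter variety} is a smooth irreducible affine variety $\Lambda$. Consider the nonempty subsets of $\Lambda(\C)$ whose preimage under any morphism from a smooth connected curve is empty or cofinite. They include the dense open subsets. Any finitely many of them meet, because finitely many points of $\Lambda$ lie on an irreducible curve. We fix an ultrafilter containing all of them, to which ``almost all $\lambda$'' refers.

\begin{lemma}\label{lem:semicont}
Let $\TT$ be a geometric category with a rational stability condition satisfying a mass--Hom bound, and let $F\in\TT_\Lambda$. The measure $\mu_{F_\lambda}$ takes one value for almost all $\lambda$. For these $\lambda$ we have $m^\pm_\theta(F_\lambda)\le m^\pm_\theta(F_{\lambda'})$ for all $\theta$ and all $\lambda'\in\Lambda(\C)$.
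\end{lemma}

\begin{proof}
The object $F$ lies in the thick subcategory generated by $G\boxtimes\OO_\Lambda$. So the masses and phases of the $F_\lambda$ are bounded, and only finitely many measures occur.

For a dense set of $\theta$ the heart $\mathcal H=\cP((\theta,\theta+1])$ is noetherian \cite[Lemma~2.8]{ZLi}. Fix such a $\theta$ and pull $F$ back to a smooth connected curve $\Gamma$. We use the noetherian heart $\mathcal H_\Gamma\subset\TT_\Gamma$ of \cite{AP,Pol}; see \cite[Section~5]{BLMNPS} for admissible subcategories. For $K\in\mathcal H_\Gamma$, the fibre $K_x$ has cohomology in degrees $-1$ and $0$ only, and lies in $\mathcal H$ for all but finitely many $x$ \cite[Corollary~3.1.3]{AP}. Hence
\[
\rho_\theta(F_x)=\Imz_\theta Z\bigl(H^0(H^0(F)_x)\bigr)+\Imz_\theta Z\bigl(H^{-1}(H^1(F)_x)\bigr)\ge\Imz_\theta Z\bigl(H^0(F)_x\bigr).
\]
The right side is independent of $x$, and equality holds for all but finitely many $x$. So the set on which $\lambda\mapsto\rho_\theta(F_\lambda)$ is minimal belongs to the ultrafilter. Thus the measure taken for almost all $\lambda$ minimizes $\rho_\theta$ for a dense set of $\theta$, hence for all $\theta$. Integrating gives the claim.
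\end{proof}

\section{Correction of asymptotic stability conditions}\label{sec:correction}

\begin{theorem}\label{thm:correction}
Let $(\mu^a)$ be an asymptotic stability condition on a geometric category $\DD$, with central charges $Z_a$. For all large $a$ there is a stability condition $\sigma_a$ on $\DD$ with central charge $Z_a$ such that
\[
\tfrac12\,m\le m_{\sigma_a}\le2m .
\]
In particular, $\sigma_a$ has full numerical support and a mass--Hom bound. Moreover, $(\sigma_a)$ and $(\mu^a)$ define the same relations $\succeq\theta$ and $\preceq\theta$.
\end{theorem}

Let $C$ and $\eps_a>0$ be as in (F). Put $\delta=1/(2C)$ and fix $0<\eta\le1/(100C)$. The hypotheses are unchanged by passing to $\DD^{\mathrm{op}}$ and negating phases, so each statement below has a dual.

\subsection{Partial slicings}
In this subsection $a$ is fixed. An object $F$ is \emph{concentrated at $\phi$} if
\[
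Z(F)\in\R_{\ge0}e^{i\pi\phi},\qquad m^+_\phi(F)+m^-_\phi(F)\le\eta|Z(F)| .
\]
This condition is closed under extensions. Since $1-\cos\pi x\le2w(|x|)$, it implies $|Z(F)|\le m(F)\le2|Z(F)|$.

\begin{lemma}\label{lem:sorted}
Let $E$ have a filtration with factors $F_i$ concentrated at $\phi_1\ge\dots\ge\phi_k$, and put $|E|=\sum_i|Z(F_i)|$. Then $m(E)\le2|E|$ and $|E|\le2m(E)$.
\end{lemma}

\begin{proof}
The first inequality is subadditivity. For the second, let $E_\psi$ be the subquotient formed by the factors with $\phi_i\in(\psi,\psi+1]$. We have $\Imz_\psi Z(E_\psi)\le\sum_{l\in\Z}\rho_{\psi+l}(E_\psi)$. Estimate the term $l=0$ through $E$ and the remaining factors, and the other terms through the factors of $E_\psi$. This gives
\[
\Imz_\psi Z(E_\psi)\le\rho_\psi(E)+\sum_{\phi_i>\psi+1}\rho_{\psi-1}(F_i)+\sum_{\phi_i\le\psi}\rho_{\psi+1}(F_i)+\sum_{\psi<\phi_i\le\psi+1}\ \sum_{l\ne0}\rho_{\psi+l}(F_i).
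\]
Integrating over $\psi$ and multiplying by $\pi/2$, we get
\[
|E|\le m(E)+2\sum_i\bigl(m^+_{\phi_i}(F_i)+m^-_{\phi_i}(F_i)\bigr)\le m(E)+2\eta|E|.\qedhere
\]
\end{proof}

\begin{definition}
An \emph{$r$-slicing} consists of extension-closed classes $\cP(\phi)$ of objects concentrated at $\phi$, with $\cP(\phi+1)=\cP(\phi)[1]$ and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$, such that every object of mass at most $r$ has an HN filtration with factors in these classes.
\end{definition}

HN filtrations are unique when they exist, and their truncations have the usual universal properties. By Lemma~\ref{lem:sorted} we may shrink $\cP(\phi)$ so that it is generated under extensions by objects with $|F|\le2r$. We always do so.

\begin{lemma}\label{lem:range}
For every $E$ we have $\Hom(E,\cP(\psi))=0=\Hom(\cP(\psi),E)$ when $|\psi|$ is large.
\end{lemma}

\begin{proof}
It suffices to consider $F\in\cP(\psi)$ with $|F|\le2r$. Then $h(F)$ is bounded. View $F$ on the ambient smooth variety. By \eqref{eq:generation}, it has a bounded number of nonzero cohomology sheaves, so it is a direct sum of complexes of bounded amplitude. Let $F'$ be one of them with a nonzero morphism to or from $E$. It lies in a range of degrees independent of $F$. By \eqref{eq:generation} again, $\mu_{F'}$ is supported in a bounded interval independent of $F$.

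Suppose $\psi$ has distance at least $1$ from this interval. Then $m(F')=m^+_\psi(F')+m^-_\psi(F')\le2\eta r$, so $F'$ has an HN filtration. Being a summand of $F$, it lies in $\cP(\psi)$. Concentration now gives $m(F')\le\eta\,m(F')$, which is absurd.
\end{proof}

Call $N\in\cP(\phi)$ \emph{small} if $|N|\le r/100$. The cone of a morphism $N'\to N$ of small objects has an HN filtration with phases in $[\phi,\phi+1]$. As $\Imz_\phi Z$ vanishes on the cone, only the endpoints occur. Denote the factors by $K[1]$ and $Q$. The octahedral axiom factors the morphism through an object $I$, with triangles $K\to N'\to I$ and $I\to N\to Q$. We have $m(I)\le r$, so $I\in\cP(\phi)$ by Hom-vanishing. Thus morphisms of small objects have kernels, images and cokernels, which are again small, and $|\cdot|$ is additive on them.

\subsection{Removing the errors}
Fix a scale $(a_j,r_j)$, and an $r_j$-slicing for $\mu^{a_j}$ for each $j$. Define classes of bounded sequences by
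\begin{align*}
\cA(\theta)&=\{A\succeq\theta:\ \Hom(A,\cP(\psi))=0\text{ for all }\psi\le\theta-\kappa\},\\
\BB(\theta)&=\{B\preceq\theta:\ \Hom(\cP(\psi),B)=0\text{ for all }\psi\ge\theta+\kappa\},
\end{align*}
and put $\langle\alpha,\beta\rangle=\cA(\alpha)\cap\BB(\beta)$. These classes are closed under extensions and summands.

\begin{proposition}\label{prop:purify}
For every bounded $A\succeq\theta$ there is a triangle $A'\to A\to N$ such that $A'\in\cA(\theta)$ and $N$ is negligible, with HN phases at most $\theta-\kappa$.
\end{proposition}

\begin{proof}
We may assume $A\ne0$. Put $e=Cm^-_\theta(A)+\eps_am(A)$, so that $0<e=o(r)$. We work with one index $j$ for which $e/r$ and $\eps_a$ are sufficiently small in terms of $C$.

\smallskip\noindent\emph{Step 1: A factorization estimate.}
Let $A_1\to A\to N_1$ be a triangle with $m(N_1)\le1000Ce$, and put $e_1=e+2Cm(N_1)$. Let $N$ have an HN filtration with phases at most $\theta-\kappa$. Then $m^+_{\theta-\kappa}(N)\le\eta|N|$. By (F), every morphism $A_1\to N$ factors through an object $J$ with
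\begin{equation}\label{eq:J}
m(J)\le e_1+|N|/50 .
\end{equation}
If $|N|\le2r$, then $J$ has an HN filtration and $|J|\le2e_1+|N|/25$.

Suppose $\Hom(A_1,\cP(\psi))\ne0$ for some $\psi\le\theta-\kappa$. There is a nonzero morphism $A_1\to F\in\cP(\psi)$ with $|F|\le2r$. It factors through the truncation $J^{\le\psi}$, so $A_1$ has a nonzero morphism to an HN factor of $J^{\le\psi}$. Iterating, we reach such an $F$ with phase at most $\psi$ and $|F|\le3e_1$. These objects have finitely many classes. By Lemma~\ref{lem:range} there is therefore a least $\phi$ with $\Hom(A_1,\cP(\phi))\ne0$.

\smallskip\noindent\emph{Step 2: Removing the least phase.}
Assume in addition that $m(N_1)\le20e$. Call a morphism $g:A_1\to N$ to a small object of $\cP(\phi)$ \emph{onto} if it factors through no proper subobject. If such a $g$ factors through a morphism $N'\to N$ of small objects, the latter has zero cokernel. Now $g$ factors through $J$, hence through $J^{\le\phi}$, and hence, by minimality of $\phi$, through the HN factor of $J$ of phase $\phi$. So $|N|\le|J|$, which gives $|N|\le3e_1$. Choose an onto $g$ with $|N|$ maximal. Then $N\ne0$. Let $A_2$ be the fibre of $g$.

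We claim that $\Hom(A_2,\cP(\psi))=0$ for $\psi\le\phi$. Otherwise Step~1, applied to $A_2$, gives a nonzero $u:A_2\to F$, where $F$ has phase at most $\phi$ and $|F|=O(e)$. Pushing out along $u$ gives a triangle $F\to Y\to N$ and a lift $g':A_1\to Y$ of $g$, whose restriction to $A_2$ is $u$ followed by $F\to Y$. The object $Y$ has HN phases at most $\phi$. So $g'$ factors through its HN factor of phase $\phi$, and then through an onto morphism $A_1\to N'$. The composite $N'\to Y\to N$ has zero cokernel, and is an isomorphism by maximality. Thus $Y\cong F\oplus N$, and $g'$ factors through $g$. Hence $u=0$, a contradiction.

\smallskip\noindent\emph{Step 3: Termination.}
Start with $A_1=A$ and repeat Step~2. After the phase $\phi\le\theta-\kappa$ has been removed, we have a triangle $A_k\to A\to N_k$. Here $N_k$ has an HN filtration with phases at most $\phi$, and $\Hom(A_k,\cP(\psi))=0$ for $\psi\le\phi$. So $A\to N_k$ is universal among morphisms from $A$ to objects with HN phases at most $\phi$.

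We show inductively that $|N_k|\le10e$. The bound for $N_{k-1}$ and Step~2 give $|N_k|\le2r$. The morphism $A\to N_k$ factors through $J^{\le\phi}$, with $J$ as in \eqref{eq:J} for $A_1=A$. By universality, $N_k$ is a summand of $J^{\le\phi}$. Lemma~\ref{lem:sorted} gives $|N_k|\le8m(J)\le8e+8|N_k|/50$, so $|N_k|\le10e$. In particular Step~2 can be applied again.

Each step increases $|N_k|$ by an amount bounded below, so the process stops. The last triangle is the required one.
\end{proof}

The next lemma compares $\cA$ and $\BB$ with conditions on single objects. For a fixed $j$, say that $E$ is \emph{below $\theta$} if $m^+_\theta(E)\le\delta r$ and $\Hom(\cP(\psi),E)=0$ for $\psi>\theta$. Define \emph{above $\theta$} dually.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Every bounded $E$ has a \emph{cut at $\theta$}: a triangle $E^+\to E\to E^-$ with $E^+\in\cA(\theta)$ and $E^-\in\BB(\theta)$. If $E\in\BB(\beta)$ with $\beta\ge\theta-1$, then $E^+\in\BB(\beta)$; and dually.
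\item A sequence in $\BB(\theta)$ is below $\theta+\kappa$. If $E$ is bounded and $E_j$ is below $\theta_j$, where $\theta_j\to\theta$, then $E\in\BB(\theta+2\kappa)$. The dual statements hold.
\item $\Hom(\cA(\theta+2\kappa),\BB(\theta))=0$.
\item If $0\ne E\in\langle\alpha,\beta\rangle$ and $\beta-\alpha\le3/4$, then $Z(E)$ is nonzero with phase in $(\alpha-\kappa,\beta+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $A\to E\to B$ as in (T), and $A'\to A$ as in Proposition~\ref{prop:purify}. The cone $B_1$ of $A'\to E$ satisfies $B_1\preceq\theta$. The dual proposition gives $N\to B_1\to E^-$, with $E^-\in\BB(\theta)$ and $N$ negligible with HN phases at least $\theta+\kappa$. The fibre $E^+$ of $E\to E^-$ is an extension of $N$ by $A'$, so it lies in $\cA(\theta)$. The last assertion follows from the triangle $E^-[-1]\to E^+\to E$.

(2), (3) The first assertion of (2) is immediate. Let $A\in\cA(\theta+2\kappa)$, and let $E$ be as in the second assertion of (2), or in $\BB(\theta)$. By (F), a morphism $A\to E$ factors through an object $J$ with $m(J)\le C\delta r+o(r)\le r$. There are no nonzero morphisms $A\to J^{\le\theta+\kappa}$ or $J^{>\theta+\kappa}\to E$. So the morphism is zero, which proves (3). Applied to a cut of $E$ at $\theta+2\kappa$, it shows that $E$ is a summand of $E^-$. This proves (2).

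(4) If $E$ is not negligible, this follows from $E\succeq\alpha$ and $E\preceq\beta$. Otherwise $E$ has an HN filtration, and its phases lie in $(\alpha-\kappa,\beta+\kappa)$.
\end{proof}

\subsection{Calibration and the induction on mass}

\begin{proposition}\label{prop:doubling}
For all large $a$, the following holds for every $r>0$. Given an $r$-slicing $\cP$, there is a $2r$-slicing $\cP'$ such that every $F\in\cP'(\phi)$ with $|F|\le\delta r/8$ lies in $\cP(\phi)$.
\end{proposition}

\begin{proof}
Otherwise there is a scale of counterexamples $(a_j,r_j,\cP_j)$. We construct $\cP'$ for almost all $j$.

Call a triangle $A\to E\to B$ a \emph{test at $\theta$} if $A$ is above $\theta-\frac14$ and $B$ is below $\theta+\frac14$. By \eqref{eq:sub-bound}, a test satisfies $m(A)\le4(m(E)+r)$. Call $F$ \emph{semistable of phase $\phi$} if:
\begin{itemize}[nosep]
\item $m(F)\le500r$ and $Z(F)\in\R_{>0}e^{i\pi\phi}$;
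\item $F$ is above $\phi-\frac15$ and below $\phi+\frac15$;
\item $\Imz_\phi Z(A)\le0$ for every test $A\to F\to B$ at $\phi$.
\end{itemize}
Let $\cP'(\phi)$ be the extension closure of these objects. Below we use Lemma~\ref{lem:cuts} without further mention. We also shift each term of a sequence so that the phase under consideration has a finite limit.

\smallskip\noindent\emph{Step 1: Semistable objects are concentrated.}
Let $F_j$ be semistable of phase $\phi_j\to\phi$. For $0<\gamma\le2\kappa$, a cut of $F$ at $\phi+\gamma$ is a test at $\phi_j$, and $F^+\in\langle\phi+\gamma,\phi+\frac14\rangle$. The inequality $\Imz_{\phi_j}Z(F^+)\le0$ forces $F^+$ to be negligible, and to vanish if $\gamma=2\kappa$. With the dual argument, we obtain
\begin{equation}\label{eq:narrow}
F\in\langle\phi-2\kappa,\phi+2\kappa\rangle,\qquad F\succeq\phi,\qquad F\preceq\phi .
\end{equation}
If $m(F)\ge\delta r/4$, it follows that $F_j$ is concentrated at $\phi_j$ for almost all $j$.

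If $m(F)\le\delta r/4$, then $F$ has an HN filtration for $\cP$, with phases within $\frac15$ of $\phi_j$. Its truncations have mass at most $\delta r$, so they are tests. Semistability then forces $F\in\cP(\phi_j)$. This proves concentration in the remaining case, and also the asserted compatibility of $\cP'$ with $\cP$.

\smallskip\noindent\emph{Step 2: Hom-vanishing.}
Suppose $f:E\to F$ is nonzero, where $E$ and $F$ are semistable of phases $\phi_j>\psi_j$, and $\phi_j\to\phi$. By \eqref{eq:narrow} and Lemma~\ref{lem:cuts}(3), we have $\lim\psi_j\ge\phi-6\kappa$. So both sequences lie in $\langle\phi-8\kappa,\phi+2\kappa\rangle$. Take a cut $K[1]\to\Cone(f)\to Q$ at $\phi+\frac12$. The octahedral axiom factors $f$ through an object $I\ne0$, with triangles
\[
K\to E\to I,\qquad I\to F\to Q .
\]
They show that $I\in\langle\phi-8\kappa,\phi+2\kappa\rangle$.

Cut $K\in\cA(\phi-\frac12)$ at $\phi-\frac15$. The cone of $K^+\to E$ is an extension of $I$ by $K^-$. So $K^+\to E$ gives a test, and $\Imz_{\phi_j}Z(K^+)\le0$. Also $\Imz_{\phi_j}Z(K^-)\le0$, because $K^-\in\langle\phi-\frac12,\phi-\frac15\rangle$. Hence $Z(I)$ has phase at least $\phi_j$. Dually, it has phase at most $\psi_j$. This is a contradiction.

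\smallskip\noindent\emph{Step 3: The first HN factor.}
Let $E\ne0$ with $m(E)\le100r$. By Lemma~\ref{lem:range}, $E$ is below $\theta$ for large $\theta$. It is not below every $\theta$, for then it would have mass at most $\delta r$ and no HN factors. Let $\theta\in\kappa\Z$ be minimal such that $E$ is below $\theta$. After shifting, $\theta$ is independent of $j$. Then $E\in\BB(\theta+2\kappa)$ and $E\notin\BB(\theta-2\kappa)$.

Consider the tests $F\to E\to E'$ at $\theta$ with $F\ne0$. They satisfy $F\in\langle\theta-\frac13,\theta+2\kappa\rangle$, and for each $j$ they have finitely many central charges. A cut of $E$ at $\theta-2\kappa$ is such a test. Choose one for which the phase $\phi_j$ of $Z(F)$ is maximal. Then $|\phi_j-\theta|<3\kappa$. We claim:
\begin{quote}
$(*)$ If $A\to E\to B$ is a triangle with $A\in\cA(\theta-\frac13)$ and $B\in\BB(\theta+\frac13)$, then $\Imz_{\phi_j}Z(A)\le0$. Equality implies $A\in\langle\theta-4\kappa,\theta+2\kappa\rangle$ and $B\in\BB(\theta+4\kappa)$.
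\end{quote}
To see this, cut $B$ at $\theta+4\kappa$. Let $A_1\in\langle\theta-\frac13,\theta+2\kappa\rangle$ be the fibre of $E\to B^-$, and cut $A_1$ at $\theta-4\kappa$. Then $A_1^+\to E$ gives a test at $\theta$, and
\[
Z(A)=Z(A_1^+)+Z(A_1^-)-Z(B^+).
\]
By maximality, $\Imz_{\phi_j}Z(A_1^+)\le0$. The other two terms contribute strictly negative amounts to $\Imz_{\phi_j}$, unless $A_1^-=0$ and $B^+=0$ respectively. This proves $(*)$.

The equality case gives $F\in\langle\theta-4\kappa,\theta+2\kappa\rangle$ and $E'\in\BB(\theta+4\kappa)$. For a test $A\to F\to B$ at $\phi_j$, claim $(*)$ applies to $A\to E$. Hence $F$ is semistable of phase $\phi_j$. Note also that $E'$ is below $\phi_j+\frac12$.

Suppose $0<m(E')\le100r$, and let $F'\to E'\to E''$ be constructed in the same way, with parameter $\theta'$ and phase $\phi_j'$. We have $\theta'\le\theta+5\kappa$. If $\phi'_j>\phi_j$, then $\theta'\ge\theta-6\kappa$, and the fibre of $E\to E''$ contradicts $(*)$. So $\phi_j'\le\phi_j$.

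\smallskip\noindent\emph{Step 4: Termination.}
Fix $j$ for which the conclusions of Steps~1--3 on single objects hold for all choices. Let $m(E)\le2r$, and apply Step~3 repeatedly. After $k$ steps we have a triangle $A_k\to E\to E_k$, where $A_k$ is filtered by semistable objects of nonincreasing phases. Let $\phi$ be the last phase. By Lemma~\ref{lem:sorted} and \eqref{eq:sub-bound},
\[
|A_k|\le2m(A_k)\le8\bigl(2r+\delta r+\eta|A_k|\bigr).
\]
So $|A_k|\le22r$ and $m(E_k)\le46r$, and Step~3 applies again unless $E_k=0$. Each step increases $|A_k|$ by an amount bounded below, so the process stops. Merging factors of equal phase gives the HN filtration of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correction}]
Fix a large $a$. For small $r$, only the zero object has mass at most $r$, so an $r$-slicing exists. Proposition~\ref{prop:doubling} gives $2^kr$-slicings $\cP^{(k)}$ for all $k$. By their compatibility and Lemma~\ref{lem:sorted}, the HN filtration of a fixed object is independent of $k$ for large $k$. So the objects lying in $\cP^{(k)}(\phi)$ for all large $k$ form a slicing. It is compatible with $Z_a$, and Lemma~\ref{lem:sorted} compares the masses. Definition~\ref{def:distribution}(d) gives the mass--Hom bound and the support property.

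This works for each fixed $\eta$, so we may let $\eta=\eta_a$ tend to zero slowly. Subadditivity of the tails, applied to HN filtrations, then shows that the identity is asymptotically exact from $(\sigma_a)$ to $(\mu^a)$. Lemma~\ref{lem:basic}(2) gives the converse.
\end{proof}

\subsection{Induction along asymptotically exact monads}
For a fixed adjoint pair, errors of small mass force errors of small phase.

\begin{lemma}\label{lem:rigid}
Let $\Phi\dashv\Phi'$ be adjoint functors between geometric categories carrying sequences of stability conditions with mass--Hom bounds. Suppose that $\Phi$ is asymptotically right exact and $\Phi'$ is asymptotically left exact. Let $\gamma>0$. For all large $a$, we have $\Hom(\Phi F,F')=0$ whenever $F$ and $F'$ are semistable with $\phi(F)\ge\phi(F')+\gamma$.
\end{lemma}

\begin{proof}
Choose a counterexample with $m(F)+m(F')$ minimal. The last HN factor $F''$ of $\Phi F$ has phase at most $\phi(F')$, so $(F,F'')$ is also a counterexample. For large $a$, asymptotic right exactness at the scale $r=m(F)$ gives $m(F'')\le m(F)/2$. By minimality, $m(F')\le m(F)/2$. The first HN factor of $\Phi'F'$ gives $m(F)\le m(F')/2$ in the same way. This is impossible.
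\end{proof}

\begin{proposition}\label{prop:transfer}
Let $U:\DD\to\TT$ be a functor of geometric categories with adjoints $L\dashv U\dashv R$, such that the image of $L$ generates $\DD$. Let $\TT$ carry a sequence of rational stability conditions with mass--Hom bounds, for which $UL$ and $UR$ are asymptotically exact. Then $E\mapsto\mu_{UE}$ is an asymptotic stability condition on $\DD$.
\end{proposition}

\begin{proof}
Adjunction shows that these are phase distributions. Since $UL\dashv UR$, Lemma~\ref{lem:rigid} gives $\gamma_a\to0$ with $UL\,\cP(>t)\subset\cP(>t-\gamma_a)$ for all $t$.

We now argue as in \cite[Lemma~3.4 and Proposition~3.5]{ZLi}. Consider the $t$-structure on $\Ind\DD$ generated by $L\cP(>t)$, and the truncation $E^+\to E\to E^-$ of $E\in\DD$. Then $UE^+\in\Ind\cP(>t-\gamma_a)$ and $UE^-\in\Ind\cP(\le t)$. Choose $\psi\in(t-1,t-\gamma_a)$ such that $\cP((\psi,\psi+1])$ is noetherian. For this heart, $UE^+$ lies in degrees $\le0$ and $UE^-$ in degrees $\ge0$. Their cohomology objects in nonzero degrees are among those of $UE$. In degree zero they are a subobject and a quotient of $H^0(UE)$, so they belong to $\TT$ by \cite[Lemma~2.7]{ZLi}.

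Thus $UE^\pm\in\TT$, and $\Hom^*(LG,E^\pm)$ is finite-dimensional for a generator $G$ of $\TT$. As $\DD$ is smooth and $LG$ generates it, $E^\pm\in\DD$. Now apply Lemma~\ref{lem:basic}(3).
\end{proof}

\section{Constant families at large volume}\label{sec:constant}

From now on $\CC$, $\sigma$, $S$ and $\DD$ are as in Theorem~\ref{thm:main}, and $n=\dim S\ge1$. Fix an elliptic curve $\EE$.

\subsection{Products with elliptic curves}
Let $\VV$ be a geometric category, and let $p_*:\VV_\EE\to\VV$ be the pushforward. ``Finite support'' refers to the support over $\EE$.

\begin{lemma}\label{lem:unique}
Let $\TT\subset\VV_\EE$ be an $\EE$-linear thick subcategory. For a $\Pic^0(\EE)$-invariant pre-stability condition on $\TT$, the HN factors of an object of finite support have finite support. Two such conditions coincide if they have the same central charge and agree on the objects of finite support.
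\end{lemma}

\begin{proof}
An HN factor $K$ of an object of finite support is invariant under $\Pic^0(\EE)$. So is the relative Hom complex from a generator of $\VV$ to $K$. Taking determinants shows that its cohomology sheaves have rank zero. This proves the first assertion.

Let $F'$ be semistable of phase $\psi$, and let $K$ be the first HN factor of $F'\otimes\OO_x$. Then $K$ maps nontrivially to $F'$ or to $F'(-x)[1]$. As $K(x)\cong K$, its phase is at most $\psi+1$.

Let $F$ be semistable of phase $\phi$ for the other condition, with $\Hom(F,F')\ne0$. The relative Hom complex has a nonzero cohomology sheaf in some degree $\le0$. So $\Hom(F,F'\otimes\OO_x[k])\ne0$ for some $x$ and some $k\le0$. The two conditions agree on $F'\otimes\OO_x$, so $\phi\le\psi+1$. By symmetry, $\cP_2((0,1])\subset\cP_1((-1,2])$. Pre-stability conditions with the same central charge and this property are equal \cite[Section~2.2]{LMPSZ}.
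\end{proof}

Let $[a]$ denote multiplication by $a$, and let $\tau$ be a $\Pic^0$-invariant stability condition. The monad $[a]_*[a]^*$ is a sum of twists by degree zero line bundles. By \cite[Theorem~2.1.2 and Corollary~2.2.2]{Pol}, there is a stability condition $[a]^\sharp\tau$ for which the charge, semistability and phase of $F$ are those of $[a]_*F$. It is again $\Pic^0$-invariant. The same holds over $\EE^n$.

\begin{lemma}\label{lem:fibre-mass}
Let $\tau$ be a $\Pic^0(\EE)$-invariant stability condition on $\VV_\EE$ with central charge $W$. Suppose that $W_1(F)=W(F\otimes\OO_x)$ factors through a lattice for which $\tau$ has the support property. Then $m_\tau(F\otimes\OO_x)\le c\,m_\tau(F)$ for all $F$ and $x$.
\end{lemma}

\begin{proof}
For large $a$, deform $\tau$ to a nearby $\tau_1$ with central charge $W+a^{-2}W_1$. Then $m_{\tau_1}\asymp m_\tau$. By \cite[Lemma~6.4]{Bri}, $\tau_1$ is $\Pic^0$-invariant, and agrees with $\tau$ on objects of finite support. The central charge of $[a]^\sharp\tau_1$ is $F\mapsto W([a]_*(F(x)))$. By Lemma~\ref{lem:unique}, $[a]^\sharp\tau_1$ is the transport of $[a]^\sharp\tau$ by $\otimes\OO(-x)$. So, for $[a]^\sharp\tau$, the objects $F(x)$ and $F$ have comparable masses, and the required inequality holds. Apply it to $[a]^*F$ and use the projection formula.
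\end{proof}

\begin{proposition}\label{prop:product}
The category $\TT=\CC_{\EE^n}$ has a rational stability condition $\sigma_1$ with a mass--Hom bound, which is invariant under $\Pic^0(\EE^n)$, under $\sG$, and under $\mathsf W=(\Z/2)^n\rtimes\mathfrak S_n$. The functors $V\mapsto V\boxtimes\OO_x$ preserve central charges, semistability and phases.
\end{proposition}

\begin{proof}
Let $\tau=(Z,\mathcal H)$ be a rational stability condition with a mass--Hom bound on $\VV$. Liu \cite[Theorems~1.1 and~5.9]{Liu} constructs a stability condition $\tau'$ on $\VV_\EE$ with central charge
\[
Z'(F)=Z(p_*F)-iZ(F_x).
\]
It has the support property for a lattice through which $Z(p_*F)$ and $Z(F_x)$ factor. Its heart is the tilt of $\mathcal H_\EE$ at slope zero for the slope $\Imz Z'(F)/\Imz Z(F_x)$, which is $+\infty$ when the denominator vanishes.

By construction, $\tau'$ is invariant under $\Pic^0(\EE)$, under all automorphisms of the curve $\EE$, and under the autoequivalences of $\VV$ fixing $\tau$. An object $F$ of finite support lies in its heart exactly when $p_*F\in\mathcal H$. By the first part of Lemma~\ref{lem:unique}, the functor $V\mapsto V\boxtimes\OO_x$ therefore preserves semistability and phases.

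Lemma~\ref{lem:fibre-mass} now gives $m_\tau(F_x)\le c\,m_{\tau'}(F)$. It also applies to the Fourier--Mukai transform of $\tau'$ along $\EE$, and gives $m_{\tau'}(p_*F\boxtimes\OO_\EE)\le c\,m_{\tau'}(F)$. Combining the two yields $m_\tau(p_*F)\le c^2m_{\tau'}(F)$. As $G\boxtimes(\OO_\EE\oplus\OO_x)$ generates $\VV_\EE$, the condition $\tau'$ has a mass--Hom bound.

Apply this construction $n$ times to $\sigma$. Only invariance under $\mathfrak S_n$ remains to be checked. The central charge is symmetric. Let $\TT_k$ consist of the objects with finite support over the last $n-k$ factors. It is closed under HN factors for $\sigma_1$ and for its permutations. On $\TT_0$ all these conditions have the same heart, namely the objects whose pushforward to $\CC$ lies in the heart of $\sigma$. Lemma~\ref{lem:unique} shows inductively that they agree on each $\TT_k$.
\end{proof}

Equip $\TT$ with the sequence $\sigma_a=[a]^\sharp\sigma_1$. Each $\sigma_a$ has all the properties in Proposition~\ref{prop:product}. Let $q:\EE^n\to\EE^n/\mathsf W=\PP^n$ be the quotient.

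\begin{lemma}\label{lem:twist}
If $\mathcal L$ is an external product of line bundles on $\EE$, then $\otimes\mathcal L$ is asymptotically exact, and $m(F\otimes\mathcal L)\le(1+c_{\mathcal L}a^{-2})m(F)$. The functor $q^*q_*$ is asymptotically exact.
\end{lemma}

\begin{proof}
Let $D_x$ be the fibre over $x$ of one projection $\EE^n\to\EE$. The projection formula and $m_{\sigma_1}\asymp h$ give
\[
\sum_{ax=0}m_{\sigma_a}(F\otimes\OO_{D_x})=m_{\sigma_1}([a]_*F\otimes\OO_{D_0})\le c\,m_{\sigma_a}(F).
\]
So for some $x$, the objects $F(\pm D_x)$ differ from $F$ by a cone of mass at most $ca^{-2}m(F)$. The first assertion follows by $\Pic^0$-invariance. By \cite[Sections~4 and~6]{Li}, the kernel of $q^*q_*$ is filtered by graphs of elements of $\mathsf W$, twisted by external products of line bundles. This gives the second assertion.
\end{proof}

\subsection{Moving hypersurfaces}
Fix a generator $G_0$ of $\Db(\EE^n)$. For $K\in\Db(\PP^n)$ put
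\[
\|K\|_a=\dim\Hom^*(G_0,[a]_*q^*K).
\]
When $\CC$ is the derived category of a point, this is comparable to $m_{\sigma_a}(q^*K)$, uniformly in $a$. By Lemma~\ref{lem:twist}, there is a constant $c$, independent of $k$, such that
\begin{equation}\label{eq:norm-twist}
\|K(k)\|_a\le c\|K\|_a\qquad\text{for all }K\text{, once $a$ is large in terms of $k$.}
\end{equation}
For a $\PP^n$-linear geometric category with generator $G$, define the \emph{size}
\[
s_a(E)=\|\cHom_{\PP^n}(G,E)\|_a .
\]
It is subadditive. Another generator gives a comparable size, uniformly in $a$. For each fixed $a$ we have $s_a\asymp h$.

Let $T$ be a smooth connected variety with a finite surjection to $\PP^n$, and let $\Lambda$ be a parameter variety. An open subset of $T\times\Lambda$ is \emph{wide} if it meets $\{t\}\times\Lambda$ for every $t$. A \emph{moving hypersurface} is a family of hypersurfaces $D\subset\PP^n\times\Lambda$ with wide complement. To \emph{refine} $\Lambda$ is to replace it by a parameter variety dominating it.

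\begin{lemma}\label{lem:refine}
Let $\mathcal E$ be a vector bundle on a wide open set $V\subset T\times\Lambda$. After refining $\Lambda$, there is a moving hypersurface $D$ such that the preimage of its complement in $T\times\Lambda$ is an affine subset of $V$ on which $\mathcal E$ is trivial.
\end{lemma}

\begin{proof}
Choose $k$ such that $\mathcal E(k)$ is generated by a finite-dimensional space of sections. Adjoin to $\Lambda$ the choice of $\operatorname{rk}\mathcal E$ such sections and of a linear form. They trivialize $\mathcal E$ on a wide open set. Since $T\to\PP^n$ is finite, the complement of this set maps to a closed subset of $\PP^n\times\Lambda$ with wide complement. Cut this subset out by forms of one degree, and adjoin to $\Lambda$ the coefficients of a linear combination of them. After shrinking $\Lambda$, this combination defines $D$.
\end{proof}

\begin{proposition}\label{prop:moving}
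Let $\Phi,\Phi':(\DD_1)_\Lambda\to(\DD_2)_\Lambda$ be $(T\times\Lambda)$-linear functors, where $\DD_1$ and $\DD_2$ are $T$-linear geometric categories. Let $D$ be a moving hypersurface. There are $c$ and $\eps_a\to0$ such that the following hold for large $a$ and all $E\in\DD_1$.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $s_a(\Phi_\lambda E)\le c\,s_a(E)$ for all $\lambda$.
\item If $\Phi\cong\Phi'$ away from $D$, there are natural transformations $\Phi\leftarrow\Theta\to\Phi'$ whose cones at $(\lambda,E)$ have size at most $c\,s_a(E\otimes\OO_{D_\lambda})$, for all $\lambda$.
\item $s_a(E\otimes\OO_{D_\lambda})\le\eps_as_a(E)$ for $\lambda$ in a dense open subset depending on $a$ and $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G_i$ generate $\DD_i$, and let $N$ be the image of $G_2\boxtimes\OO_\Lambda$ under the left adjoint of $\Phi$. Then $s_a(\Phi_\lambda E)=\|\cHom(N_\lambda,E)\|_a$. The object $N$ lies in the thick subcategory generated by $G_1\boxtimes\OO_\Lambda$, which gives the bound.

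(2) The category of kernels over an open set is the Verdier quotient by the kernels supported on its complement. So there is a roof $\Phi\leftarrow\Theta\to\Phi'$ whose cones vanish away from $D$. For such a cone, the object $N$ of (1) is a summand of $N\otimes\OO_{kD}$ for some $k$. The latter is an extension of twists of $N\otimes\OO_D$. The bound follows from (1) and \eqref{eq:norm-twist}.

(3) It suffices to treat $K\in\Db(\PP^n)$ and $\|\cdot\|_a$. Let $\nu_k$ be the generic value of the upper semicontinuous function
\[
(\lambda_1,\dots,\lambda_k)\longmapsto\|K\otimes\OO_{D_{\lambda_1}}\otimes\dots\otimes\OO_{D_{\lambda_k}}\|_a .
\]
A general member of the family does not contain a given subvariety, so $\nu_{n+1}=0$. Take general members $D_1,\dots,D_l$ and put $\Delta_i=D_1+\dots+D_i$. There are triangles
\[
\OO_{\Delta_i}\to\OO_{\Delta_{i-1}}\oplus\OO_{D_i}\to\OO_{\Delta_{i-1}}\otimes\OO_{D_i},
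\]
in which the last term is an extension of twists of the $\OO_{D_{i'}}\otimes\OO_{D_i}$ with $i'<i$. Tensor with $K$ and sum over $i$. By \eqref{eq:norm-twist}, once $a$ is large in terms of $l$,
\[
l\nu_1\le\|K\otimes\OO_{\Delta_l}\|_a+cl^2\nu_2\le(1+c)\nu_0+cl^2\nu_2 ,
\]
with $c$ independent of $l$ and $K$. Applied to general restrictions of $K$, this gives $l\nu_{k+1}\le(1+c)\nu_k+cl^2\nu_{k+2}$. Suppose $\nu_{k+2}\le o(1)\nu_{k+1}$ as $a\to\infty$, uniformly in $K$. Then $\nu_{k+1}\le2(1+c)\nu_k/l$ for large $a$. As $l$ is arbitrary, $\nu_{k+1}\le o(1)\nu_k$. Descending induction on $k$ proves (3).
\end{proof}

Lemma~\ref{lem:refine} and Proposition~\ref{prop:moving} have the following consequence.

\begin{corollary}\label{cor:wide}
If $\Phi\cong\Phi'$ over a wide open set, then for general $\lambda$ the objects $\Phi_\lambda E$ and $\Phi'_\lambda E$ are linked by natural transformations whose cones have size at most $\eps_as_a(E)$, where $\eps_a\to0$. In particular, tensoring with a vector bundle on $T$ is asymptotically exact for any sequence of phase distributions with $m\asymp s_a$ uniformly in $a$.
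\end{corollary}

\subsection{The constant family over a finite cover of $\PP^n$}
\begin{proposition}\label{prop:constant}
Let $f:T\to\PP^n$ be as above, and put $U_T=q^*f_*:\CC_T\to\TT$. For large $a$, the category $\CC_T$ has rational stability conditions with mass--Hom bounds and central charges $Z_{\sigma_a}\circ U_T$. They satisfy $m(E)\asymp m(U_TE)\asymp s_a(E)$ uniformly in $a$, and $U_T$ preserves and reflects $\succeq\theta$ and $\preceq\theta$.
\end{proposition}

\begin{proof}
Let $G$ generate $\CC$. Since $m_{\sigma_1}\asymp h$, we have $m(U_TE)\asymp\|\cHom(G\boxtimes\OO_T,E)\|_a$. This is comparable to $s_a(E)$ by \eqref{eq:norm-twist}, because finitely many twists of $G\boxtimes\OO_T$ generate $\CC_T$.

The functor $U_T$ is conservative on Ind-objects, so the image of its left adjoint generates. Its composites with its two adjoints have the form $F\mapsto q^*(\mathcal E\otimes q_*F)$, with $\mathcal E=f_*\OO_T(n+1)$ and $\mathcal E=(f_*\OO_T)^\vee$. They are asymptotically exact by Lemma~\ref{lem:twist} and Corollary~\ref{cor:wide}. Apply Proposition~\ref{prop:transfer} and Theorem~\ref{thm:correction}.
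\end{proof}

In particular, each element of $\sG$ acts on $\CC_T$ by an asymptotically exact functor.

\section{Twisted forms}\label{sec:forms}

Fix a finite surjection $S\to\PP^n$. A \emph{cover} is a smooth connected variety $T$ with a finite surjection to $S$. We regard all covers as varieties over $\PP^n$.

\subsection{Reduction of the structure group}
Since $\CC$ is connected, its stack of autoequivalences is a $\Gm$-gerbe over the group scheme $\Aut(\CC)$, which is locally of finite type; see \cite{TV} and \cite[Proposition~8.2]{HP}. The equivalences from $\DD$ to the constant family therefore form a $\Gm$-gerbe over an $\Aut(\CC)$-torsor on $S$, and this torsor reduces to $\sG$.

\begin{lemma}\label{lem:affine}
The torsor reduces to a torsor $P$ under a linear algebraic subgroup $\sH\subset\sG$.
\end{lemma}

\begin{proof}
Let $\bar\sG$ be the quotient of $\sG$ by its maximal connected linear subgroup. Its identity component is an abelian variety, and some finite subgroup $\mathsf F$ meets all its components \cite{Brion}. The associated bundle with fibre $\bar\sG/\mathsf F$ is a torsor under an abelian scheme over $S$. Some multiple of this torsor has a rational section, which extends over the smooth variety $S$ by Weil's extension theorem. That multiple is the associated bundle with fibre $\bar\sG/\mathsf F'$, for a finite group $\mathsf F'\supset\mathsf F$. Let $\sH$ be the preimage of $\mathsf F'$.
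\end{proof}

By the Levi and Bruhat decompositions, the multiplication of suitable one-dimensional subgroups gives an open immersion
\[
\Omega\cong\Ga^{k}\times\Gm^{l}\hookrightarrow\sH^0 .
\]
The gerbe is trivial over each of these subgroups, by Tsen's theorem. Composing lifts, we see that the inclusion of $\Omega$ lifts to a family of autoequivalences of $\CC$. The same holds for the inclusion of a Borel subgroup $\sB\subset\sH^0$.

\begin{definition}
An \emph{atlas} on a cover $T$ consists of a parameter variety $\Lambda$ and a $(T\times\Lambda)$-linear functor $\Phi:\DD_{T\times\Lambda}\to\CC_{T\times\Lambda}$ which, over some wide open set, is an equivalence lifting a section of $P$.
\end{definition}

Kernels extend from open subsets of smooth varieties, so it is enough to give $\Phi$ over a wide open set.

\begin{lemma}\label{lem:covers}
There are covers $S'$ and $S''$ admitting atlases, such that $S'\times_SS''$ is smooth.
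\end{lemma}

\begin{proof}
Let $W_0$ be a connected component of $P/\sB$. It is smooth and projective over $S$. Over $W_0$, the torsor $P$ reduces to a Zariski locally trivial $\sB$-torsor. Pulling back the gerbe along its local sections gives Brauer classes. They do not depend on the section, because $\sB$ lifts. By purity they come from a class in $\operatorname{Br}(W_0)$. Let $W\to W_0$ be a Severi--Brauer variety for this class.

Let $S'$ and $S''$ be components of general complete intersections of high degree and dimension $n$ in $W$. They are smooth and finite over $S$ by \cite[Lemma~3.1]{KV}. Bertini's theorem on $S'\times_SW$ shows that $S'\times_SS''$ is smooth.

Let $T$ be $S'$ or $S''$. Apply Lemma~\ref{lem:refine} to the line bundles attached to the torus quotient of the $\sB$-torsor. We obtain an affine wide open set $V\subset T\times\Lambda$ on which the torsor reduces to a unipotent group. So it has a section over $V$. The obstruction to lifting this section is a Brauer class on the smooth variety $V$. It vanishes at the generic point by the choice of $W$, so it is zero.
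\end{proof}

\subsection{The phase distribution of an atlas}
Let $\Phi$ be an atlas on $T$, and equip $\CC_T$ with the stability conditions of Proposition~\ref{prop:constant}. For $E\in\DD_T$, let $\mu^a_E$ be the measure of $\Phi_\lambda E$ for almost all $\lambda$. By Lemma~\ref{lem:semicont},
\begin{equation}\label{eq:generic}
m^\pm_\theta(E)\le m^\pm_\theta(\Phi_\lambda E)\qquad\text{for every }\lambda\in\Lambda(\C).
\end{equation}

\begin{proposition}\label{prop:atlas}
The sequence $(\mu^a)$ is an asymptotic stability condition on $\DD_T$. Its central charges are rational, and $m\asymp s_a$ uniformly in $a$.
\end{proposition}

\begin{proof}
Let $\Psi$ extend the inverse of $\Phi$ from the wide open set to $T\times\Lambda$. Both $\Psi\Phi$ and $\Phi\Psi$ agree with the identity over a wide open set.

\smallskip\noindent\emph{Step 1: Masses.}
For almost all $\lambda$, Proposition~\ref{prop:moving}(1) and Corollary~\ref{cor:wide} give
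\[
s_a(\Phi_\lambda E)\le c\,s_a(E),\qquad s_a(E)\le c\,s_a(\Phi_\lambda E)+2\eps_as_a(E).
\]
So $m\asymp s_a$ for large $a$, which gives Definition~\ref{def:distribution}(d). Conditions (a) and (b) are inherited from $\CC_T$. Condition (c) and rationality hold because the numerical class of $\Phi_\lambda E$ is independent of $\lambda$.

\smallskip\noindent\emph{Step 2: Property \textup{(F)}.}
Given $u:A\to B$, choose $\lambda$ which computes $\mu_A$ and $\mu_B$, and for which Corollary~\ref{cor:wide} applies to $\Psi\Phi$ and $\id$ on both objects. By Lemma~\ref{lem:basic}(3), $\Phi_\lambda u$ has a factorization as in (F). So does $\Psi_\lambda\Phi_\lambda u$, by Proposition~\ref{prop:moving}(1). Applying Lemma~\ref{lem:basic}(1) to the two natural transformations, we obtain such a factorization of $u$.

\smallskip\noindent\emph{Step 3: Property \textup{(T)}.}
This step uses only \eqref{eq:generic} and the comparison of masses, so we may refine $\Lambda$. We assume that $\Phi$ and $\Psi$ are inverse away from a moving hypersurface $D$. Let $E$ be bounded. Choose $\lambda=\lambda_j$ such that $E\otimes\OO_{D_\lambda}$ is negligible. Put $F=\Phi_\lambda E$, and let $F^+\to F\to F^-$ be its HN truncation at $\theta$.

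We claim that $F^\pm\otimes\OO_{D_\lambda}$ are negligible. This needs an argument, because $F^\pm$ depend on $\lambda$. Twisting is asymptotically exact, so
\[
F^+\otimes\OO_{D_\lambda}\succeq\theta,\qquad F^-\otimes\OO_{D_\lambda}[-1]\preceq\theta .
\]
These two sequences differ by $F\otimes\OO_{D_\lambda}=\Phi_\lambda(E\otimes\OO_{D_\lambda})$, which is negligible. So $F^+\otimes\OO_{D_\lambda}$ is both $\succeq\theta$ and $\preceq\theta$. Its mass therefore equals the modulus of its central charge, up to $o(r)$. This central charge is also that of $F^+\otimes\OO_{D_{\lambda'}}$ for general $\lambda'$, which is $o(r)$ by Proposition~\ref{prop:moving}(3). The claim follows.

Put $A=\Psi_\lambda F^+$ and $B=\Psi_\lambda F^-$. By the claim and Proposition~\ref{prop:moving}(2), we have $\Phi_\lambda A\succeq\theta$ and $\Phi_\lambda B\preceq\theta$. By \eqref{eq:generic}, $A\succeq\theta$ and $B\preceq\theta$. So (T) holds for $\Psi_\lambda\Phi_\lambda E$, which is linked to $E$ by morphisms with negligible cones. Finally, if $E_1\to E_2$ has negligible cone, a triangle as in (T) for either sequence gives one for the other: compose $A\to E_1\to E_2$, or $E_1\to E_2\to B$.
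\end{proof}

\begin{proposition}\label{prop:independent}
The relations $\succeq\theta$ and $\preceq\theta$ on $\DD_T$ do not depend on the atlas.
\end{proposition}

\begin{proof}
Let $\Phi_0$ and $\Phi_1$ be atlases, with parameter varieties $\Lambda_0$ and $\Lambda_1$. On a wide open subset of $T\times\Lambda_0\times\Lambda_1$, the equivalence $\Phi_1\Phi_0^{-1}$ defines a morphism $g$ to $\sH$. Composing $\Phi_1$ with a fixed element of $\sH$ does not change its relations. So we may assume that $g$ takes values in $\sH^0$.

Put $\Lambda=\Lambda_0\times\Lambda_1\times\Omega\times\mathbb A^1$, with last coordinates $\omega$ and $u$. View $\Omega$ as an open subset of an affine space, and set
\[
\gamma=\omega^{-1}\cdot\bigl((1-u)\,\omega+u\,(\omega g)\bigr)\in\sH^0 .
\]
This is defined on the open subset of $T\times\Lambda$ where $\omega g$ and the affine combination lie in $\Omega$. That subset is wide, and so are its restrictions to $u=0$ and $u=1$. Since $\Omega$ lifts to autoequivalences, so does $\gamma$. Composing the lift with $\Phi_0$ gives an atlas $\Phi$.

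On $u=i$, for $i=0,1$, the atlas $\Phi$ lifts the same section of $P$ as $\Phi_i$. So the two differ by a line bundle. By Lemma~\ref{lem:refine}, they agree over a wide open set after a refinement. Corollary~\ref{cor:wide} and \eqref{eq:generic} for $\Phi$ now show that the identity of $\DD_T$ is asymptotically exact from the distributions of $\Phi_i$ to those of $\Phi$. By Lemma~\ref{lem:basic}(2), all three atlases define the same relations.
\end{proof}

\subsection{Descent to the base}
\begin{lemma}\label{lem:pushpull}
Let $p:T\to T'$ be a morphism of covers, where $T'$ has an atlas. Then $p_*:\DD_T\to\DD_{T'}$ and $p^*:\DD_{T'}\to\DD_T$ are asymptotically exact.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:independent}, we may use the pullback of the atlas on $T$. It commutes with $p_*$ and $p^*$, so it suffices to treat $\CC_T$ and $\CC_{T'}$. There $U_T=U_{T'}p_*$, so $p_*$ preserves and reflects the relations, and preserves masses up to constants. The functor $p_*p^*$ is the tensor product with a vector bundle, which is asymptotically exact by Corollary~\ref{cor:wide}.
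\end{proof}

\begin{theorem}\label{thm:existence}
Let $\pi:S'\to S$ be as in Lemma~\ref{lem:covers}. For large $a$, the category $\DD$ has stability conditions $\tau_a$ with full numerical support and mass--Hom bounds, whose central charges are induced by $\pi^*$. They satisfy $m(E)\asymp m(\pi^*E)\asymp s_a(E)$ uniformly in $a$, and $\pi^*$ preserves and reflects $\succeq\theta$ and $\preceq\theta$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:atlas} and Theorem~\ref{thm:correction} give rational stability conditions on $\DD_{S'}$. Let $\varpi:S''\to S$ be the second cover. By flat base change and Lemma~\ref{lem:pushpull}, applied to the components of $S'\times_SS''$, the functors $\varpi^*\pi_*$ and $\pi^*\varpi_*$ are asymptotically exact. Since $\OO_S$ is a summand of $\varpi_*\OO_{S''}$, the functor $\pi^*\pi_*$ is a summand of
\[
(\pi^*\varpi_*)\circ(\varpi^*\pi_*).
\]
So it is asymptotically exact.

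The adjoints of $\pi^*$ are $\pi_*$ and $\pi_*(-\otimes\omega_\pi)$, and each $E\in\DD$ is a summand of $\pi_*\pi^*E$. Thus Proposition~\ref{prop:transfer} applies to $U=\pi^*$, and Theorem~\ref{thm:correction} gives $\tau_a$. The same splitting and Proposition~\ref{prop:moving}(1) give $s_a(\pi^*E)\asymp s_a(E)$.
\end{proof}

\section{Properties of the constructed stability condition}\label{sec:properties}

It remains to identify the restriction of $\tau_a$ to the fibres. Put $d=\deg\pi\cdot\deg q$. For a closed point $s\in S$, let $i^*\dashv i_*\dashv i^!$ be the functors between $\DD_s$ and $\DD$.

\begin{proposition}\label{prop:fibres}
For large $a$ and all $s$, the functor $i_*$ multiplies central charges by $d$, and sends $\sigma_s$-semistable objects to $\tau_a$-semistable objects of the same phase.
\end{proposition}

\begin{proof}
Give $\DD_s$ the constant sequence $\sigma_s$. To obtain uniformity, we allow $s$ to depend on the index $j$ of a scale. The proofs of Lemmas~\ref{lem:basic}(2) and~\ref{lem:rigid} are unaffected by this.

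\smallskip\noindent\emph{Step 1: Phases move by less than $\kappa$.}
For almost all $\lambda$, the atlas $\Phi_\lambda$ on $S'$ is an equivalence near $\pi^{-1}(s)$. Then $U_{S'}\Phi_\lambda\pi^*i_*V$ is an extension of $d$ objects $V'\boxtimes\OO_x$, where each $V'$ is the image of $V$ under an equivalence carrying $\sigma_s$ to $\sigma$. So this composite preserves semistability and phases, and multiplies central charges by $d$. This proves the assertion on central charges. It also shows that $i_*$ is asymptotically exact, with $m(i_*V)\asymp m(V)$.

Restrict a long resolution of the diagonal of $S$ by external products of vector bundles. This exhibits $\OO_s$ as a summand of a bounded complex in nonpositive degrees, whose terms are vector bundles independent of $s$. By Corollary~\ref{cor:wide}, $i_*i^*=\otimes\OO_s$ is asymptotically right exact. Dually, $i_*i^!$ is asymptotically left exact. By Lemma~\ref{lem:basic}(2), the same holds for $i^*$ and $i^!$.

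Now apply Lemma~\ref{lem:rigid}. For large $a$, the functors $i^*$, $i_*$ and $\otimes\OO(-1)$ lower phases by less than $\kappa$, while $i_*$ and $i^!$ raise them by less than $\kappa$.

\smallskip\noindent\emph{Step 2: The first HN factor is supported at $s$.}
Let $V$ be semistable of phase $\phi$. Let $F\to i_*V\to Q$ be the triangle of the first HN factor. All three terms have phases in $(\phi-\kappa,\phi+\kappa)$. Let $\ell$ be a linear form on $\PP^n$ vanishing at the image of $s$. The composite
\[
F(-1)\xrightarrow{\ \ell\ }F\to i_*V
\]
is zero, and $\Hom(F(-1),Q[-1])=0$. So $\ell$ acts by zero on $F$, and $F$ has finite support over $S$. Since $F\to i_*V$ is a monomorphism in a heart, $F$ has no summand supported away from $s$. So $F$ and $Q$ are supported at $s$.

\smallskip\noindent\emph{Step 3: Comparison with $\sigma_s$.}
An \'etale trivialization near $s$ gives a pushforward $p$ from the objects supported at $s$ to $\DD_s$, with $p\,i_*=\id$. By d\'evissage, $Z_{\tau_a}=d\cdot Z_{\sigma_s}\circ p$ on these objects.

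Let $\OO_Y$ be the quotient of $\OO_{S,s}$ by high powers of local coordinates. Then $F$ is a summand of $F\otimes\OO_Y$, which is an extension of copies of $i_*i^*F$. It is also a summand of $F\otimes\OO_Y^\vee$, which is an extension of copies of $i_*i^!F$. By Step~1, $pF$ has phases in $(\phi-2\kappa,\phi+2\kappa)$. The same holds for $pQ$.

So $pF$ is a subobject of $V$ in the heart $\cP((\phi-\frac12,\phi+\frac12])$ of $\sigma_s$. As $V$ is semistable, $Z_{\tau_a}(F)$ has phase at most $\phi$. Hence $i_*V$ is semistable of phase $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S$ is a point, there is nothing to prove. Otherwise take $\tau_a$ from Theorem~\ref{thm:existence}, with $a$ large enough for Proposition~\ref{prop:fibres}, and divide its central charge by $d$.
\end{proof}

\end{document}
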